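\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}

\title{Critical values of holomorphic self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ivrii and Kreitner attached a singular value measure to each inner function of finite entropy and proved that it is continuous under stable convergence. We extend their theorem to all non-constant holomorphic self-maps $F$ of the unit disk and to all convergent sequences. We define a critical structure $\mu_F$, show that $F$ has a minimal fine limit in the disk at $\mu_F$ a.e.~point of the circle, and prove that $\nu_F=F_*\mu_F$ is lower semicontinuous in $F$. The result is sharp for every $F$: the limiting distributions of critical values of finite Blaschke products that converge to $F$ are exactly the measures which dominate $\nu_F$.
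\end{abstract}

\section{Introduction}

Let $\mathscr S$ be the set of non-constant holomorphic self-maps of the unit disk $\D$, with the topology of uniform convergence on compact subsets. By a theorem of Carath\'eodory, every $F\in\mathscr S$ is a limit of finite Blaschke products $B_n$. Following Ivrii and Kreitner \cite{IK}, we record the critical values of a finite Blaschke product $B$, with multiplicity, by the measure
$$
\nu_B=\sum_{c\in\crit B}(1-|c|)\,\delta_{B(c)}.
$$
In this paper, we find all possible limits of the measures $\nu_{B_n}$.

\subsection{A motivating example}

Suppose that $A\subset\D\setminus\{0\}$ has no accumulation points in the disk, and let $F:\D\to\D\setminus A$ be a universal covering map with $F(0)=0$. This is an inner function without critical points. When $A$ is finite, its singular value measure in the sense of \cite{IK} is
\begin{equation}\label{eq:example}
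\nu_F=\sum_{a\in A}\log\frac1{|a|}\cdot\delta_a,
\end{equation}
see Lemma \ref{punctures}. When $A$ violates the Blaschke condition, $F'$ is not in the Nevanlinna class, and the construction of \cite{IK} does not apply. We will see that (\ref{eq:example}) is still the right answer. Any finite Blaschke products $B_n\to F$ asymptotically place mass at least $\log(1/|a|)$ near each $a\in A$, and for a suitable sequence, this is all the mass that remains inside the disk.

\subsection{The case of finite entropy}

An inner function $F\in\mathscr S$ has {\em finite entropy} if $F'$ belongs to the Nevanlinna class. We denote the set of such functions by $\mathscr J$. For $F\in\mathscr J$, Ahern and Clark \cite{AC} showed that $F'=\inn F'\cdot\out F'$ is the product of an inner function and an outer function. Let $\sigma(F')$ be the singular measure of $\inn F'$. A sequence $F_n\to F$ in $\mathscr J$ is {\em stable} if the inner and outer factors of $F_n'$ converge to those of $F'$. Our starting point is \cite[Theorems 1.1 and 1.2]{IK}:

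\begin{thmA}
A function $F\in\mathscr J$ has a radial limit in $\D$, which is also a minimal fine limit, at $\sigma(F')$ a.e.~point. The measure
$$
\nu_F=\sum_{c\in\crit F}(1-|c|)\,\delta_{F(c)}+F_*\sigma(F')
$$
is weakly continuous along stable sequences.
\end{thmA}

Minimal fine limits are called {\em thick limits} in \cite{IK}. We recall the definition in Section \ref{sec:thick}.

\subsection{Critical structures of self-maps}

In general, $F'$ has no inner factor. As a substitute, we ask by how much one has to stretch the metric
$$
\lambda_F=\frac{2|F'|}{1-|F|^2}
$$
in order to make it non-degenerate and complete.

Let $\mathscr B$ be the set of holomorphic functions $H\not\equiv0$ on $\D$ with $|H|\le1$. The modulus of $H\in\mathscr B$ is that of a Blaschke product times $e^{-P[\tau]}$, where $P[\tau]$ is the Poisson integral of a finite measure $\tau\ge0$ on the circle. We put
$$
\rho_H=\sum_{H(a)=0}(1-|a|)\,\delta_a+\tau,\qquad M(H)=\rho_H(\cD).
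$$
We say that $H$ {\em completes $F$ on a set} $E\subset\cD$ if
\begin{enumerate}
\item[(i)] the meromorphic function $H/F'$ has no poles in $E\cap\D$,
\item[(ii)] $\int_\gamma(\lambda_F/|H|)\,|dz|=\infty$ for every path $\gamma$ in $\D$ which lands at a point of $E\cap\partial\D$.
\end{enumerate}
Paths are parametrized by $[0,1)$ and are locally rectifiable. The {\em critical structure} of $F$ is
\begin{equation}\label{eq:mu}
\mu_F(E)=\inf\bigl\{M(H): H\in\mathscr B\text{ completes $F$ on }E\bigr\},\qquad\inf\emptyset=\infty.
\end{equation}

\begin{theorem}\label{structure}
For every $F\in\mathscr S$, formula (\ref{eq:mu}) defines a Borel measure on $\cD$ of the form
$$
\mu_F=\sum_{c\in\crit F}(1-|c|)\,\delta_c+\sigma_F,
$$
where $\sigma_F$ lives on $\partial\D$. At $\sigma_F$ a.e.~point, $F$ has a radial limit in $\D$, which is also a minimal fine limit. The measure $\mu_F$ is finite if and only if $F\in\mathscr J$, and in this case $\sigma_F=\sigma(F')$.
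\end{theorem}

\subsection{Singular values}

The {\em singular value measure} of $F\in\mathscr S$ is the pushforward $\nu_F=F_*\mu_F$ under the radial extension of $F$. We regard it as a measure on $\cD$ which does not charge the circle. Since it need not be locally finite, we have to specify the notion of convergence. We write $\nu_n\to\nu$ if
\begin{equation}\label{eq:convergence}
\limsup_{n\to\infty}\nu_n(K)\,\le\,\nu(V)\,\le\,\liminf_{n\to\infty}\nu_n(V)
\end{equation}
whenever $K\subset V\subset\cD$, with $K$ compact and $V$ relatively open. If $\nu$ is finite, this is weak convergence. In general, it means vague convergence on the open set where $\nu$ is locally finite, together with $\nu_n(V)\to\infty$ for every open set $V$ not contained in it.

Our main result is the following:

\begin{theorem}\label{main}
Let $F\in\mathscr S$.

{\em (a)} If $F_n\to F$ in $\mathscr S$, then $\liminf\nu_{F_n}(V)\ge\nu_F(V)$ for every open set $V$.

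{\em (b)} There exist finite Blaschke products $B_n\to F$ such that $\nu_{B_n}\to\nu_F$.

{\em (c)} A Borel measure $\nu$ on $\cD$ is a limit of $\nu_{B_n}$ for some finite Blaschke products $B_n\to F$ if and only if $\nu(V)\ge\nu_F(V)$ for every relatively open set $V\subset\cD$.
\end{theorem}

Part (c) determines $\nu_F$ on open sets without reference to (\ref{eq:mu}). Continuity holds wherever no mass is lost, and it holds jointly for critical points and critical values:

\begin{corollary}\label{stable}
Suppose that $F_n\to F$ in $\mathscr S$ and $\nu_{F_n}(V)\to\nu_F(V)<\infty$ for an open set $V\subset\D$. Then for every continuous function $\phi$ on $\cD\times\cD$,
$$
\int_{\{F_n\in V\}}\phi(z,F_n(z))\,d\mu_{F_n}(z)\ \to\ \int_{\{F\in V\}}\phi(z,F(z))\,d\mu_F(z).
$$
\end{corollary}

The continuity statement of Theorem A is the case where $V=\D$ and $\phi$ depends only on the second variable. We can also identify the support of $\nu_F$:

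\begin{corollary}\label{support}
For $F\in\mathscr S$, the support of $\nu_F$ is the closure of the set formed by the critical values of $F$ and those radial limits of $F$ which lie in $\D$.
\end{corollary}

\subsection{Methods and related work}

We do not use Theorem A, but the idea of deducing continuity from a lower bound and conservation of mass is taken from \cite{IK}. Our basic estimate, Lemma \ref{key}, is a localized form of the reverse Schwarz--Pick inequality of Dyakonov \cite{Dy} and Ivrii \cite{I}. The principle that completeness gives a lower bound on a metric is familiar from Yau's Schwarz lemma \cite{Yau}, and the use of the developing map of a flat metric is familiar from Osserman's work on minimal surfaces.

Ivrii \cite{I2} parametrizes arbitrary inner functions, up to M\"obius maps, by cyclic subspaces of a weighted Bergman space. This is a different notion of critical structure, which does not address critical values. Bishop and Lazebnik \cite{BL} control the location of the critical values of the approximants in Runge's theorem. In Theorem \ref{main}(b), one must also control their mass.

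\section{Background on bounded analytic functions}

We write $m$ for normalized Lebesgue measure on the circle, $\lambda_U$ for the hyperbolic metric of curvature $-1$ on a domain $U$, and
$$
b_a(z)=\frac{a-z}{1-\bar az},\qquad P_\zeta(z)=\frac{1-|z|^2}{|\zeta-z|^2}.
$$
For $H\in\mathscr B$, we have
\begin{equation}\label{eq:riesz}
\log\frac1{|H(z)|}=\int_{\cD}k(z,x)\,d\rho_H(x),
\end{equation}
where $k(z,x)=(1-|x|)^{-1}\log(1/|b_x(z)|)$ for $x\in\D$ and $k(z,x)=P_x(z)$ for $x\in\partial\D$. The function $k(z,\cdot)$ is continuous on $\cD\setminus\{z\}$ and has a positive lower bound. Note that $\rho_{H_1H_2}=\rho_{H_1}+\rho_{H_2}$ and
\begin{equation}\label{eq:mass}
M(H)\le\log(1/|H(0)|).
\end{equation}

\begin{lemma}\label{compact}
A sequence $H_n\in\mathscr B$ with $\sup M(H_n)<\infty$ has a subsequence which converges to an element of $\mathscr B$. If $H_n\to H$ in $\mathscr B$, then $\rho_{H_n}\to\rho_H$ weakly on $\cD$.
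\end{lemma}

\begin{proof}
If the masses are bounded, pass to a subsequence along which $H_n\to H$ and $\rho_{H_n}\to\rho$. The number of zeros of $H_n$ in any compact set is bounded, so (\ref{eq:riesz}) passes to the limit for $z$ outside a discrete set. Hence $H\not\equiv0$ and $\rho=\rho_H$. In the second statement, the masses are bounded by (\ref{eq:riesz}) at a point where $H\ne0$, and the same argument identifies every weak limit.
\end{proof}

The next lemma combines classical theorems of Koebe and Lindel\"of, see \cite{CL}.

\begin{lemma}\label{lindelof}
If $F\in\mathscr S$ tends to $a$ along a path $\gamma$ with $|\gamma(t)|\to1$, then $\gamma$ lands at a point of the circle, where $F$ has non-tangential limit $a$.
\end{lemma}

Let $\mathscr R_F$ be the Borel set of points $\zeta\in\partial\D$ where $F$ has a radial limit $F(\zeta)\in\D$. By Lemma \ref{lindelof} and Cauchy's estimate,
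\begin{equation}\label{eq:bloch}
(1-r)F'(r\zeta)\to0\quad\text{as }r\to1,\qquad\zeta\in\mathscr R_F.
\end{equation}
We write $F^{-1}(V)$ for the pre-image of $V$ in $\D$, and $\{F\in V\}$ for its pre-image in $\D\cup\mathscr R_F$.

Besides the Ahern--Clark factorization, we need two facts about $\mathscr J$. For the first, see \cite{Dy} or \cite[Lemma 2.3]{I}. For the second, see \cite[Theorem 5.4]{Cr} or \cite[Lemma 4.3]{I}.

\begin{lemma}\label{known}
If $F\in\mathscr J$, then {\em (a)} $\lambda_F\ge|\inn F'|\,\lambda_\D$, and {\em (b)} $F$ is a stable limit of finite Blaschke products.
\end{lemma}

\section{Completions}

In this section, we fix $F\in\mathscr S$ and prove Theorem \ref{structure}, except for the existence of minimal fine limits.

\subsection{The measure $\mu_F$}

\begin{lemma}\label{measure}
The set function $\mu_F$ is an outer measure for which Borel sets are measurable. Its restriction to $\D$ is $\sum_{c\in\crit F}(1-|c|)\delta_c$, and $\mu_F(\partial\D\setminus\mathscr R_F)=0$. If $H$ completes $F$ on a Borel set $E$, then
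\begin{equation}\label{eq:domination}
\mu_F|_E\le\rho_H.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $H_j$ completes $F$ on $E_j$ and $\sum M(H_j)<\infty$. A function $H\in\mathscr B$ with $\rho_H=\sum\rho_{H_j}$ satisfies $|H|\le|H_j|$ for all $j$, so it completes $F$ on $\bigcup E_j$. Thus $\mu_F$ is an outer measure.

For a relatively open set $O\subset\cD$, let $H^O$ be the factor of $H$ with measure $\rho_H|_O$. The quotient $H/H^O$ is bounded away from zero near each point of $O$. Hence, if $H$ completes $F$ on $E$, then $H^O$ completes $F$ on $E\cap O$, and
$$
\mu_F(E\cap O)\le\rho_H(O).
$$
This shows that $\mu_F$ is additive on sets at positive distance, so Borel sets are measurable by Carath\'eodory's criterion. It also gives (\ref{eq:domination}), since $\rho_H$ is outer regular.

If a path landing at $\zeta\in\partial\D$ has finite $\lambda_F$-length, then $F$ converges along it to a point of $\D$, and so $\zeta\in\mathscr R_F$. Therefore the constant $1$ completes $F$ on the complement of $\crit F\cup\mathscr R_F$. The mass of a critical point is read off from condition (i).
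\end{proof}

\subsection{A local reverse Schwarz lemma}

We say that $H$ completes $F$ {\em over} $V$ if it does so on the set $\{F\in V\}$.

\begin{lemma}\label{key}
For an open set $V\subset\D$ and $H\in\mathscr B$, the following are equivalent:

{\em (a)} $H$ completes $F$ over $V$.

{\em (b)} On $F^{-1}(V)$, we have
\begin{equation}\label{eq:key}
\biggl|\frac{H(z)}{F'(z)}\biggr|\le\frac{1-|z|^2}{\dist(F(z),\partial V)}.
\end{equation}

{\em (c)} For every compact set $K\subset V$, we have $|H/F'|\le C_K(1-|z|)$ on $F^{-1}(K)$.
\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b). The function $X=H/F'$ is holomorphic on $U=F^{-1}(V)$. Fix $z_0\in U$ with $X(z_0)\ne0$ and put $d=\dist(F(z_0),\partial V)$. Let $R\le d$ be the largest radius for which the equation
$$
h'=X\circ h,\qquad h(0)=z_0,
$$
has a holomorphic solution $h:B(0,R)\to U$. Since $(F\circ h)'=H\circ h$, the function $F\circ h$ is $1$-Lipschitz.

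Suppose that $R<d$, and let $|w|=R$. Along the path $\gamma(t)=h(tw)$, the function $F$ stays in a compact subset of $V$ and has a limit. As $\int_\gamma|F'/H|\,|dz|=R$, the path has finite length in the metric $\lambda_F/|H|$. By Lemma \ref{lindelof} and condition (ii), it cannot tend to the circle. It therefore has an accumulation point in $\D$, which lies in $U$. For initial values near this point, the equation can be solved on a disk of fixed radius, so $h$ continues to a neighbourhood of $w$ with values in $U$. Since $w$ was arbitrary, this contradicts the maximality of $R$.

Thus $R=d$, and the Schwarz lemma gives $|X(z_0)|=|h'(0)|\le(1-|z_0|^2)/d$.

The implication (b) $\Rightarrow$ (c) is immediate.

(c) $\Rightarrow$ (a). Condition (i) is clear. Suppose a path of finite $\lambda_F/|H|$-length lands at $\zeta\in\partial\D$, where $F(\zeta)\in V$. Then $F$ converges along it, and the limit is $F(\zeta)$ by Lemma \ref{lindelof}. By (c), a tail of the path has finite hyperbolic length, which is impossible.
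\end{proof}

\begin{lemma}\label{minimal}
If $V\subset\D$ is open and $\nu_F(V)<\infty$, then there is a function $H_V\in\mathscr B$ which completes $F$ over $V$ and satisfies $\rho_{H_V}=\mu_F|_{\{F\in V\}}$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact}, a minimizing sequence in (\ref{eq:mu}) has a subsequential limit $H_V$ with $M(H_V)=\nu_F(V)$. The inequality (\ref{eq:key}) passes to the limit, so $H_V$ completes $F$ over $V$. The two measures in (\ref{eq:domination}) then have the same mass, so they coincide.
\end{proof}

\begin{remark}
By (\ref{eq:bloch}) and (\ref{eq:key}), $H_V$ has radial limit zero on $\partial\D\cap\{F\in V\}$. This set therefore has Lebesgue measure zero, and $H_V$ is inner. One may think of $H_V$ as the inner factor of $F'$ over $V$. For $F(z)=z/2$, it follows that $\nu_F(V)=\infty$ whenever $V$ meets the circle $|w|=1/2$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{structure}: Finite entropy]
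Suppose that $\mu_F$ is finite and put $X=H_\D/F'$. By (\ref{eq:key}),
$$
|X(z)|\le\frac{1-|z|^2}{1-|F(z)|}.
$$
The right side is bounded by the Schwarz lemma, so $F'=H_\D/X$ is in the Nevanlinna class. Since $X$ has non-zero radial limits a.e., the same inequality shows that $F$ is inner. Thus $F\in\mathscr J$, and $\inn F'$ divides $H_\D=F'X$. In other words, $\rho_{\inn F'}\le\mu_F$.

Conversely, if $F\in\mathscr J$, then $\inn F'$ completes $F$ over $\D$ by Lemmas \ref{known}(a) and \ref{key}. By (\ref{eq:domination}), $\mu_F\le\rho_{\inn F'}$. In particular, $\mu_F$ is finite, so equality holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{support}]
By Lemma \ref{measure}, $\nu_F$ vanishes on any open set $V\subset\D$ which contains no critical values and no radial limits. Conversely, if $\nu_F(V)=0$, then $H_V$ is a unimodular constant, and (\ref{eq:key}) and (\ref{eq:bloch}) exclude such values from $V$.
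\end{proof}

\section{Existence of thick limits}\label{sec:thick}

A set $A\subset\D$ is {\em minimally thin} at $\zeta\in\partial\D$ if some positive superharmonic function majorizes $P_\zeta$ on $A$, but not on the whole disk. The function $F$ has {\em minimal fine limit} $a$ at $\zeta$ if $\{|F-a|\ge\varepsilon\}$ is minimally thin at $\zeta$ for every $\varepsilon>0$. We will use the following consequence of a theorem of FitzGerald, Rodin and Warschawski \cite{FRW}:

\begin{lemma}\label{continuum}
For a continuum $\Gamma\subset\D\setminus\{0\}$, the harmonic measure of $\Gamma$ in $\D\setminus\Gamma$, viewed from $0$, is at least an absolute constant times the diameter of $\Gamma$.
\end{lemma}

Lengths $|I|$ and distances $d(\cdot,\cdot)$ on the circle are measured with respect to $m$, and $aI$ is the arc concentric with $I$ of length $a|I|$. For a dyadic arc $I$, let $Q(I)=\{r\xi:\xi\in I,\ 0<1-r\le|I|\}$, and let $T(I)$ be the part of $Q(I)$ where $1-r>|I|/2$.

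\begin{proof}[Proof of Theorem \ref{structure}: Thick limits]
{\em Step 0.} Fix a point $w$ with rational coordinates, a rational $0<\delta<1$ and a dyadic length $\ell_0\le1/16$. Below, we only consider dyadic arcs of length at most $\ell_0$. Put $A=\{z\in\D:|F(z)-w|\ge3\delta\}$ and
$$
E=\bigl\{\zeta\in\mathscr R_F:\ |F-w|<\delta\text{ on $T(I)$ whenever }\zeta\in5I\bigr\}.
$$
Since $F$ has non-tangential limits on $\mathscr R_F$ and there are countably many choices of parameters, it suffices to show that $A$ is minimally thin at $\mu_F$ a.e.~point of $E$.

Let $\mathcal G$ be the family of maximal dyadic arcs $J$ with $T(J)\cap A\ne\emptyset$. These arcs are disjoint, the boxes $Q(J)$ cover $A$ outside a compact subset of $\D$, and $d(\zeta,J)\ge2|J|$ for $\zeta\in E$.

\medskip
{\em Step 1.} The set $A$ is minimally thin at $\zeta\in E$ provided that
$$
\Lambda(\zeta)=\sum_{J\in\mathcal G}\frac{|J|^2}{d(\zeta,J)^2}<\infty.
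$$
Indeed, on $Q(J)$ we have $P_\zeta\lesssim|J|/d(\zeta,J)^2$ and $P[\chi_{3J}]\gtrsim1$. Thus $P_\zeta$ is majorized on $A$ by a multiple of the Poisson integral of $1+\sum_J|J|\,d(\zeta,J)^{-2}\chi_{3J}$. The Poisson integral of an $L^1$ function cannot majorize $P_\zeta$ on the whole disk.

It remains to show that $E_\infty=\{\zeta\in E:\Lambda(\zeta)=\infty\}$ is $\mu_F$-null.

\medskip
{\em Step 2.} For $k\ge0$, define
$$
c_k(I)=\frac1{|I|}\sum_{\substack{J\in\mathcal G,\ J\subset3I\\|J|=2^{-k}|I|}}|J|,\qquad S_k(\zeta)=\sum_{I\ni\zeta}c_k(I).
$$
For $\zeta\in E$ and $J\in\mathcal G$ with $d=d(\zeta,J)\le\ell_0/4$, the dyadic arc $I\ni\zeta$ with $2d\le|I|<4d$ satisfies $J\subset3I$ and $|J|\le|I|$. Consequently,
\begin{equation}\label{eq:Lambda}
\Lambda(\zeta)\le16\,\ell_0^{-2}+16\sum_{k\ge0}2^{-k}S_k(\zeta).
\end{equation}
For fixed $k$, each $J$ contributes to at most three numbers $c_k(I)$, so that
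\begin{equation}\label{eq:carleson}
\sum_{I\subseteq I_0}c_k(I)|I|\le9|I_0|\qquad\text{for every dyadic arc }I_0.
\end{equation}

We now use the John--Nirenberg stopping time argument. For $n\ge0$, let $\mathcal F_{k,n}$ be the family of maximal dyadic arcs $I$ with $\sum_{I'\supseteq I}c_k(I')>18n$. Each of these arcs has $c_k(I)>0$, and their union is $\{S_k>18n\}$. The strict ancestors of $I\in\mathcal F_{k,n}$ contribute at most $18n$ to $S_k$. By (\ref{eq:carleson}) and Chebyshev's inequality, $S_k>18(n+1)$ on at most half of $I$. Hence
\begin{equation}\label{eq:JN}
\sum_{I\in\mathcal F_{k,n}}|I|\le2^{-n}.
\end{equation}
If $\zeta\in E_\infty$, then by (\ref{eq:Lambda}), for every $n$ there is a $k$ such that $\zeta$ lies in an arc of $\mathcal F_{k,2k+n}$.

\medskip
{\em Step 3.} Suppose that $\zeta\in E\cap I$ and $c_k(I)>0$. Let $\gamma$ be a path in $\D\cap\overline{B(\zeta,|I|)}$ which starts on $\partial B(\zeta,|I|)$ and lands at $\zeta$. We claim that
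\begin{equation}\label{eq:length}
\ell:=\int_\gamma|F'|\,|dz|\ge\exp(-C_12^k),\qquad C_1=C_1(\delta)>0.
\end{equation}
We may assume that $\ell<1$. By Lemma \ref{lindelof}, $|F-F(\zeta)|\le\ell$ on $\gamma$. Since $c_k(I)>0$, there is a point $z\in A$ with $1-|z|\ge2^{-k-1}|I|$ and $|z-\zeta|\lesssim|I|$. Take a compact subpath $\Gamma\subset\gamma$ whose endpoints $x,y$ satisfy $|x-y|\ge|I|/2$. Then
$$
|b_z(x)-b_z(y)|=\frac{(1-|z|^2)|x-y|}{|1-\bar zx|\,|1-\bar zy|}\gtrsim2^{-k}.
$$
By Lemma \ref{continuum}, the harmonic measure $\omega$ of $\Gamma$ viewed from $z$ is $\gtrsim2^{-k}$, where we set $\omega=1$ if $z\in\Gamma$. The two constants theorem gives $2\delta\le|F(z)-F(\zeta)|\le2(\ell/2)^\omega$, which proves (\ref{eq:length}).

\medskip
{\em Step 4.} For $N\ge1$, put
$$
h_N=\sum_{n\ge N}\ \sum_{k\ge0}\ \sum_{I\in\mathcal F_{k,2k+n}}2^k\chi_{3I}.
$$
By (\ref{eq:JN}), $\int h_N\,dm\le12\cdot2^{-N}$. Let $H_N$ be an outer function of modulus $\exp(-C_2P[h_N])$. If $C_2=C_2(\delta)$ is large, then $|H_N|\le\exp(-C_12^k)$ on $\D\cap\overline{B(\zeta,|I|)}$ whenever $\zeta\in I\in\mathcal F_{k,2k+n}$ and $n\ge N$.

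A point $\zeta\in E_\infty$ lies in arbitrarily short arcs of this kind. By (\ref{eq:length}), every tail of a path landing at $\zeta$ has length at least $1$ in the metric $\lambda_F/|H_N|$. The path therefore has infinite length. Thus $H_N$ completes $F$ on $E_\infty$, and $\mu_F(E_\infty)\le12\,C_2\,2^{-N}$ for every $N$.
\end{proof}

\section{Semicontinuity of critical values}

\begin{lemma}\label{lsc}
Suppose that $F_n\to F$ in $\mathscr S$ and $V\subset\D$ is open. If the measures $\mu_{F_n}|_{\{F_n\in V\}}$ are finite and converge weakly to $\rho$, then $\rho\ge\mu_F|_{\{F\in V\}}$.
\end{lemma}

\begin{proof}
Let $H_n$ be the function which Lemma \ref{minimal} associates to $F_n$ and $V$. By Lemma \ref{compact}, a subsequence converges to some $H\in\mathscr B$ with $\rho_H=\rho$. If $F(z)\in V$, then for large $n$, (\ref{eq:key}) gives
$$
|H_n(z)|\dist(F_n(z),\partial V)\le(1-|z|^2)|F_n'(z)|.
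$$
The same inequality follows for $H$ and $F$. By Lemma \ref{key}, $H$ completes $F$ over $V$, and (\ref{eq:domination}) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We may assume that $V\subset\D$ and that the lower limit is finite. Apply Lemma \ref{lsc} along a weakly convergent subsequence which realizes it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Let $\pi_n$ be the image of $\mu_{F_n}|_{\{F_n\in V\}}$ under $z\mapsto(z,F_n(z))$, and define $\pi$ in the same way for $F$. Any subsequential weak limit $\pi_\infty$ of the $\pi_n$ has the same mass as $\pi$. For an open set $W\subset V$, pass to a further subsequence along which $\pi_n|_{\cD\times W}$ converges. The limit is at most $\pi_\infty|_{\cD\times\overline W}$. Applying Lemma \ref{lsc} to the first marginals, we get
$$
\pi_\infty(E\times\overline W)\ge\pi(E\times W)\qquad\text{for all Borel sets }E\subset\cD.
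$$
By exhausting $W$ with relatively compact open subsets, we may replace $\overline W$ by $W$. By outer regularity, the inequality then holds for Borel sets $W\subset V$. The monotone class theorem gives $\pi_\infty\ge\pi$, and so $\pi_\infty=\pi$.
\end{proof}

By Lemma \ref{compact} and Theorem \ref{structure}, stable sequences satisfy the hypothesis of Corollary \ref{stable} with $V=\D$. In view of Lemma \ref{known}(b), this proves Theorem \ref{main}(b) for $F\in\mathscr J$. It will therefore be enough to construct approximations in $\mathscr J$.

\section{Covering maps}

Our approximations will be defined on subdomains of the disk, and then lifted to the universal cover.

\begin{lemma}\label{lift}
Let $\varphi:\D\to Z\subset\D$ be a universal covering map and $V\subset\D$ be open. Let $\Phi:Z\to\D$ be a non-constant holomorphic map, and let $H\not\equiv0$ be holomorphic on $Z$ with $|H|\le1$. Suppose that $H/\Phi'$ has no poles in $\Phi^{-1}(V)$, and that every path in $Z$ of finite $|\Phi'/H|$-length, along which $\Phi$ tends to a point of $V$, converges in $Z$. Then $\nu_{\Phi\circ\varphi}(V)\le M(H\circ\varphi)$.
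\end{lemma}

\begin{proof}
We check that $H\circ\varphi$ completes $\Phi\circ\varphi$ over $V$. Condition (i) holds since $\varphi'\ne0$. If a path $\gamma$ violated (ii), then $\varphi\circ\gamma$ would have finite $|\Phi'/H|$-length, and by Lemma \ref{lindelof}, $\Phi$ would tend to a point of $V$ along it. Then $\varphi\circ\gamma$ would converge in $Z$, and its lift $\gamma$ would converge in $\D$, a contradiction.
\end{proof}

The case $B(z)=z$ of the next lemma is formula (\ref{eq:example}).

\begin{lemma}\label{punctures}
Let $B\in\mathscr S$ be a finite Blaschke product, and suppose that $A\subset\D\setminus(\{0\}\cup\crit B)$ has no accumulation points in $\D$. If $\varphi:\D\to\D\setminus A$ is a universal covering map with $\varphi(0)=0$, then
\begin{equation}\label{eq:punctures}
\nu_{B\circ\varphi}=\sum_{c\in\crit B}M(b_c\circ\varphi)\,\delta_{B(c)}+\sum_{a\in A}\log\frac1{|a|}\cdot\delta_{B(a)}.
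\end{equation}
\end{lemma}

\begin{proof}
Put $G=B\circ\varphi$. As $\varphi$ is a covering map, its radial limits lie in $A\cup\partial\D$, and each value is taken on a set of measure zero. Hence $\varphi$ is inner, $b_c\circ\varphi$ is a Blaschke product for $c\notin A$, and $S_a=b_a\circ\varphi$ is a singular inner function with $M(S_a)=\log(1/|a|)$ for $a\in A$.

{\em Upper bound.} For an open set $V\Subset\D$, let $H$ be the product of the factors $b_x$ over the critical points and the points of $A$ which lie in $B^{-1}(V)$. A path along which $B$ tends to a point of $V$ converges to a point of $B^{-1}(V)$. If this point is in $A$, it is a pole of $B'/H$, and the path has infinite $|B'/H|$-length. By Lemma \ref{lift}, $\nu_G(V)$ is at most the mass that the right side of (\ref{eq:punctures}) gives to $V$.

{\em Lower bound.} The critical points of $G$ produce the first sum in (\ref{eq:punctures}). Given $a\in A$, take an open set $V\Subset\D$ containing $B(a)$, and let $H_V$ be the function which Lemma \ref{minimal} associates to $G$. On the set where $|S_a|$ is sufficiently small, Lemma \ref{key} and the Schwarz lemma for the punctured disk give
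$$
|H_V|\lesssim(1-|z|)|G'|\lesssim(1-|z|)|S_a'|\lesssim|S_a|\log\frac1{|S_a|}.
$$
Thus $H_V/S_a^{1-\varepsilon}$ is bounded on $\D$ for every $0<\varepsilon<1$, so that $\mu_G\ge\rho_{H_V}\ge\rho_{S_a}$. The measure $\rho_{S_a}$ is carried by the set where $\varphi$ has radial limit $a$. These sets are disjoint for different $a$, so they produce the second sum.
\end{proof}

\section{Optimal approximations}

In this section, we prove Theorem \ref{main}(b). We replace $F$ by $F+g^N$, where $g$ is meromorphic and $N$ is large. This discards the part of the disk where $|g|>1$. We choose $g$ so that what remains has finite critical mass, and so that $g'/F'$ is bounded there. The second requirement ensures that the critical structure we wish to keep is not disturbed.

\subsection{A cut-off function}

We use the fusion lemma of A.~Roth \cite{Roth}:

\begin{lemma}\label{fusion}
Let $X_1,X_2,Y$ be compact subsets of $\hat{\mathbb C}$ with $X_1\cap X_2=\emptyset$. There is a constant $C$ with the following property: if $q_1,q_2$ are rational functions with $|q_1-q_2|<\delta$ on $Y$, then some rational function $q$ satisfies $|q-q_i|<C\delta$ on $X_i\cup Y$ for $i=1,2$.
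\end{lemma}

\begin{lemma}\label{cutoff}
Let $F\in\mathscr S$, let $W\subset\D$ be an open set with $\nu_F(W)<\infty$, and let $L\subset W$ be a non-empty compact set. Suppose that $D=\overline{B(0,r)}\subset\D$ has no critical points of $F$ on its boundary. For any $\varepsilon>0$, there exist a meromorphic function $g$ on $\D$, functions $H,H_0\in\mathscr B$ with $|H_0(0)|>e^{-\varepsilon}$, and constants $C,\kappa>0$ such that

{\em (a)} $|g|\le1/2$ on $D\cup F^{-1}(L)$,

{\em (b)} $|g'/F'|\le C$ and $|H/F'|\le C(1-|z|)$ on $\{|g|\le2\}$,

{\em (c)} $|g'/F'|\ge1/C$ and $|H_0/F'|\le C(1-|z|)$ on $\{1-\kappa\le|g|\le1+\kappa\}$.
\end{lemma}

\begin{proof}
{\em Step 1.} By Runge's theorem, there is a rational function $R$ with $|R|<1$ on $L$ and $|R|>1$ on $\hat{\mathbb C}\setminus W$. After multiplying $R$ by a constant close to $1$, we may assume that $\{|R|=1\}$ is $\nu_F$-null and contains no critical points of $R$. For large integers $p$, the sets $\{|R^p|\le3\}$ lie in a fixed compact set $L'\subset W$. The open sets
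$$
\Omega_p=\{1/4<|R^p|<3\}
$$
decrease to $\{|R|=1\}$. Hence $\inf_{\Omega_p}|(R^p)'|\to\infty$ and $\nu_F(\Omega_p)\to0$. The latter implies that $|H_{\Omega_p}(0)|\to1$.

\medskip
{\em Step 2.} Choose $r<r_1<r_2<1$ so that $F'\ne0$ on $\{r\le|z|\le r_2\}$, and put
$$
H=H_W\prod_{c\in D\cap\crit F}b_c,\qquad f_p=\frac{R^p\circ F}{H^2}.
$$
All zeros of $H$ are critical points of $F$. Therefore $f_p\to0$ uniformly on the compact set $Y=F^{-1}(L)\cap\{r\le|z|\le r_1\}$. Since $f_p$ is meromorphic in $\D$, it differs from a rational function by less than $1/p$ on $\{|z|\le r_1\}$. We fuse this rational function with $0$, taking $X_1=D$ and $X_2=\{|z|\ge r_1\}\cup\{\infty\}$. This gives rational functions $q_p$ and numbers $\varepsilon_p\to0$ with
$$
|q_p-f_p|\le\varepsilon_p\ \text{ on }D\cup Y,\qquad|q_p|\le\varepsilon_p\ \text{ on }X_2.
$$
Define
$$
g_p=R^p\circ F-H^2q_p=H^2(f_p-q_p).
$$
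The second expression shows that $g_p\to0$ uniformly on $D\cup Y$, while the first shows this on $F^{-1}(L)\cap X_2$. For large $p$, we thus have $|g_p|\le1/4$ on $D\cup F^{-1}(L)$.

\medskip
{\em Step 3.} Let $T=\{|g_p|\le2\}$, with $p$ large. If $z\in T$ and $|z|\ge r_2$, then $F(z)\in L'$, and Lemma \ref{key} gives $|H/F'|\le C_{L'}(1-|z|)$. By Cauchy's estimates,
$$
|(H^2q_p)'|\le\varepsilon_p|H|\biggl(\frac2{1-|z|}+\frac1{r_2-r_1}\biggr),\qquad|z|\ge r_2.
$$
As $C_{L'}$ does not depend on $p$, we obtain for large $p$ that
\begin{equation}\label{eq:derivative}
\bigl|g_p'/F'-(R^p)'\circ F\bigr|\le1\qquad\text{on }T\cap\{|z|\ge r_2\}.
\end{equation}
Fix such a $p$, for which in addition $\varepsilon_p\le1/6$, $|(R^p)'|\ge2$ on $\Omega_p$, and $H_0=H_{\Omega_p}$ satisfies $|H_0(0)|>e^{-\varepsilon}$.

On the compact set $T\cap\{|z|\le r_2\}$, neither $H/F'$ nor $g_p'/F'$ has a pole. Indeed, the critical points of $F$ in this set lie in $D$. At a critical point of multiplicity $j\ge1$, the function $H$ vanishes to order at least $j$, and so $g_p'=(H^2(f_p-q_p))'$ vanishes to order at least $2j-1\ge j$. We conclude that $|g_p'/F'|\lesssim1$ and $|H/F'|\lesssim1-|z|$ on all of $T$.

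\medskip
{\em Step 4.} Choose $t\in(1/2,1)$ so that $g_p'\ne0$ on $\{|g_p|=t,\ |z|\le r_2\}$. The function $g=g_p/t$ satisfies (a) and (b). For small $\kappa$, the set $T_\kappa=\{1-\kappa\le|g|\le1+\kappa\}$ is contained in $\{1/2\le|g_p|\le2\}$, and $g'\ne0$ on the compact set $T_\kappa\cap\{|z|\le r_2\}$. This compact set misses $D$, so $F'\ne0$ on it as well, and (c) holds there.

On the rest of $T_\kappa$, the values of $F$ lie in $\{1/3\le|R^p|\le5/2\}$, which is a compact subset of $\Omega_p$. Here (c) follows from (\ref{eq:derivative}) and Lemma \ref{key}.
\end{proof}

\subsection{Construction of the approximations}

\begin{lemma}\label{approx}
Let $F\in\mathscr S$ and $0<\varepsilon<1/2$. Suppose we are given finitely many pairs $K_j\subset V_j\subset\cD$, $j\ge1$, with $K_j$ compact, $V_j$ relatively open and $\nu_F(V_j)<\infty$. There exists $G\in\mathscr J$ such that $|G-F|<2\varepsilon$ on $\{|z|\le1-\varepsilon\}$ and $\nu_G(K_j)<\nu_F(V_j)+2\varepsilon$ for all $j$.
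\end{lemma}

\begin{proof}
{\em Step 0.} Discard the pairs with $K_j=\emptyset$. If none remain, the lemma follows from Carath\'eodory's theorem. Otherwise, put $W_j=V_j\cap\D$ and $H_j=H_{W_j}$.

As $r\to1$, the maps $\varphi\in\mathscr S$ with $\varphi(0)=0$ and $\varphi'(0)\ge r$ tend to the identity. By Lemma \ref{compact}, we can choose $r\in(1-\varepsilon,1)$ so that for all such $\varphi$ and all $s\in(r,1)$,
\begin{equation}\label{eq:choice}
M(H_j\circ\varphi)<\nu_F(V_j)+\varepsilon,\qquad\max_{|z|\le1-\varepsilon}|s^{-1}F\circ\varphi-F|<\varepsilon.
\end{equation}
We may assume that $F'\ne0$ on the boundary of $D=\overline{B(0,r)}$. Next, fix $s\in(r,1)$ so that $|F|<s$ on $D$ and $sK_j\subset W_j$ for all $j$. Finally, take $0<\eta<1$ so small that the closed $2\eta$-neighbourhood $L_j$ of $sK_j$ lies in $W_j$. Let $g,H,H_0$ be given by Lemma \ref{cutoff} for $W=\bigcup W_j$ and $L=\bigcup L_j$.

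\medskip
{\em Step 1.} For large $N$, the function
$$
\Phi=s^{-1}(F+g^N)
$$
is non-constant and satisfies $|\Phi|<1$ on $D$. Let $Z$ be the component of $\{z\in\D:|\Phi(z)|<1\}$ which contains $D$, and let $\varphi:\D\to Z$ be the universal covering map with $\varphi(0)=0$ and $\varphi'(0)>0$. We set $G=\Phi\circ\varphi$. By the Schwarz lemma, $\varphi'(0)\ge r$ and $\varphi(D)\subset D$. In view of (\ref{eq:choice}) and Lemma \ref{cutoff}(a), $|G-F|<2\varepsilon$ on $\{|z|\le1-\varepsilon\}$ when $N$ is large.

A path in $Z$ of finite $\lambda_\D$-length converges in $\D$, and if $\Phi$ tends to a point of $\D$ along it, then it converges in $Z$. Hence, for an open set $V\subset\D$ and a holomorphic function $h\not\equiv0$ on $Z$ with $|h|\le1$, Lemma \ref{lift} shows that
\begin{equation}\label{eq:criterion}
|h/\Phi'|\lesssim1-|z|\ \text{ on }Z\cap\Phi^{-1}(V)\quad\Longrightarrow\quad\nu_G(V)\le M(h\circ\varphi).
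\end{equation}
The implicit constant plays no role in the conclusion.

\medskip
{\em Step 2.} On $Z$, we have $|g|^N<2$. By Lemma \ref{cutoff}(b), the function
$$
\Psi=s\,\Phi'/F'=1+Ng^{N-1}g'/F'
$$
is holomorphic and bounded on $Z$, and $h=H\Psi/\sup_Z|\Psi|$ satisfies the hypothesis of (\ref{eq:criterion}) with $V=\D$. Thus $\nu_G(\D)<\infty$, and $G\in\mathscr J$ by Theorem \ref{structure}.

\medskip
{\em Step 3.} Let $O_j=\{w\in\D:\dist(w,K_j)<\eta\}$. We claim that for large $N$,
\begin{equation}\label{eq:claim}
|H_jH_0/\Phi'|\lesssim1-|z|\qquad\text{on }Z\cap\Phi^{-1}(O_j).
\end{equation}
Let $z$ be a point of this set. We distinguish two cases.

If $|g(z)|^N<\eta$, then $F(z)=s\Phi(z)-g(z)^N\in L_j$. By Lemma \ref{key}, $|H_j/F'|\lesssim1-|z|$. Moreover, $|g(z)|\le1/2$, so that $|\Psi(z)|\ge1-CN2^{1-N}\ge1/2$.

If $\eta\le|g(z)|^N<2$, then $1-\kappa\le|g(z)|\le1+\kappa$ once $N$ is large. Lemma \ref{cutoff}(c) gives $|H_0/F'|\lesssim1-|z|$ and $|\Psi(z)|\ge N\eta/(2C)-1\ge1/2$.

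In both cases, the required size of $N$ does not depend on $z$, and (\ref{eq:claim}) follows. By (\ref{eq:criterion}), (\ref{eq:choice}) and (\ref{eq:mass}),
$$
\nu_G(K_j)\le\nu_G(O_j)\le M(H_j\circ\varphi)+M(H_0\circ\varphi)<\nu_F(V_j)+2\varepsilon,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Since (b) is known for functions in $\mathscr J$, the function $G$ in Lemma \ref{approx} can be taken to be a finite Blaschke product. Using finite unions of rational disks, choose countably many pairs $K_j\subset V_j$ so that any pair $K\subset V$ as in (\ref{eq:convergence}) satisfies $K\subset K_j\subset V_j\subset V$ for some $j$. Apply the lemma with $\varepsilon=1/n$ to the pairs with $j\le n$ and $\nu_F(V_j)<\infty$. The resulting Blaschke products converge to $F$ and satisfy the first inequality in (\ref{eq:convergence}) with $\nu=\nu_F$. The second inequality is part (a).
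\end{proof}

\section{Adding critical values}

To finish, we show that one can create extra mass at any location by puncturing the disk near its boundary.

\begin{lemma}\label{adding}
Let $B\in\mathscr S$ be a finite Blaschke product and $\tau=\sum t_i\delta_{v_i}$ be a finite measure with finite support in $\D$. There are finite Blaschke products $G_n\to B$ with $\nu_{G_n}\to\nu_B+\tau$ weakly.
\end{lemma}

\begin{proof}
By Theorem \ref{main}(b) and a diagonal argument, it suffices to find such $G_n$ in $\mathscr J$. The products $B_n=B\cdot b_{1-1/n}$ converge to $B$ and have degree $\deg B+1$. By Hurwitz's theorem, one critical point of $B_n$ tends to the circle, and the others tend to the critical points of $B$. For the same reason, there are points $x_{n,i}$ with $B_n(x_{n,i})=v_i$ and $|x_{n,i}|\to1$.

Form a finite set $A_n\subset\D\setminus(\{0\}\cup\crit B_n)$ by choosing $\lfloor t_i/(1-|x_{n,i}|)\rfloor$ distinct points sufficiently close to each $x_{n,i}$. We can arrange that the sets $A_n$ tend to the circle and that
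$$
\sum_{a\in A_n}\log\frac1{|a|}\cdot\delta_{B_n(a)}\to\tau.
$$
The universal covering maps $\varphi_n:\D\to\D\setminus A_n$ with $\varphi_n(0)=0$ and $\varphi_n'(0)>0$ tend to the identity, so $G_n=B_n\circ\varphi_n\to B$. The measures $\nu_{G_n}$ are given by (\ref{eq:punctures}). In particular, they are finite and $G_n\in\mathscr J$. The first sum in (\ref{eq:punctures}) tends to $\nu_B$: we use Lemma \ref{compact} for the converging critical points and (\ref{eq:mass}) for the remaining one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Suppose that $B_n\to F$ and $\nu_{B_n}\to\nu$. If $V'$ and $V$ are relatively open and $\overline{V'}\subset V$, then part (a) gives $\nu_F(V')\le\limsup\nu_{B_n}(\overline{V'})\le\nu(V)$. Letting $V'$ increase to $V$ shows that the condition is necessary.

For the converse, let $O\subset\cD$ be the union of the relatively open sets of finite $\nu$-measure. On $O$, both $\nu$ and $\nu_F$ are Radon measures, and by outer regularity, $\tau=\nu-\nu_F$ is a positive Radon measure. Choose finite measures $\tau_n$ with finite support in $\D$ which converge vaguely to $\tau$ on $O$. If $O\ne\cD$, add to $\tau_n$ an atom of mass $n$ at each point of a finite subset of $\D$ within Hausdorff distance $1/n$ of $\cD\setminus O$.

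Let $B_n$ be the sequence from part (b). For $\phi\in C_c(O)$, the integrals $\int\phi\,d(\nu_{B_n}+\tau_n)$ converge to $\int\phi\,d\nu$. They tend to infinity if $\phi\ge0$ is continuous on $\cD$ and positive at some point outside $O$. By Lemma \ref{adding}, there are finite Blaschke products $G_n$ such that $|G_n-B_n|<1/n$ on $\{|z|\le1-1/n\}$ and
$$
\biggl|\int\phi\,d\nu_{G_n}-\int\phi\,d(\nu_{B_n}+\tau_n)\biggr|<\frac1n
$$
for all $1$-Lipschitz functions $\phi$ with $|\phi|\le1$. Then $G_n\to F$ and $\nu_{G_n}\to\nu$.
\end{proof}

\end{document}
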